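\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}

\begin{document}

\title[The Erd\H os--Straus--Schinzel conjecture]{The Erd\H os--Straus--Schinzel conjecture\\ for integers with many prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schinzel, extending a conjecture of Erd\H os and Straus, predicted that for each $m$ the fraction $m/n$ is a sum of 3 unit fractions once $n$ is large. We prove this for every large $n$ with at least $(\log\log n)^{C\log\log\log\log n}$ distinct prime factors, whatever those primes may be. The result is uniform in $m$. We deduce that the conjecture holds for all sufficiently smooth $n$, and that for each $m$ it is equivalent to its case of prime denominators. With 4 unit fractions, $C\log\log n$ prime factors are enough, and with a bounded number of them, $\epsilon\log\log n$ are enough. This gives a conditional answer to a question of Pomerance and Weingartner. The proofs use the recently established zero-free half-plane for Dirichlet $L$-functions.
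\end{abstract}

\maketitle

\section{Introduction}

The best known problem on Egyptian fractions is the conjecture of Erd\H os and Straus that $4/n$ is a sum of 3 unit fractions whenever $n\ge2$. Schinzel (see \cite{Sie}) proposed that the same is true of $m/n$, for any fixed $m$ and all large $n$. Let us call $n$ an \emph{exception} for $m$ if there are no positive integers $x,y,z$ with
\[
\frac mn=\frac1x+\frac1y+\frac1z .
\]

Progress on these conjectures has been mainly statistical. Polynomial identities dispose of many residue classes, and by sieving with these classes Vaughan \cite{V} showed that for fixed $m$ there are $O(N\exp(-c(\log N)^{2/3}))$ exceptions up to $N$. The exponent $2/3$ was recently raised to $5/7$ for $m=4$ by Dahan \cite{Dah}, and to $3/4$ for all $m$ by Trybushnyi \cite{Try}. In the other direction, Pomerance and Weingartner \cite{PW}, building on Elsholtz and Tao \cite{ET}, showed that there are prime exceptions as large as $\exp(m^{1/3+o(1)})$.

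Such estimates say nothing about a given $n$. Nor does it obviously help if $n$ is highly composite. Every divisor of an exception is an exception, but no identity covers a class $1\pmod q$ (see Section \ref{sec-final}), and all the divisors of $n$ may lie in this class. Our main result is that the number of prime factors alone can force a solution. Write $\omega(n)$ for the number of distinct primes dividing $n$, and for $m\ge1$, $n\ge3$ put
\[
u=u(m,n)=\max\{16,\ \log(m\log n)\}.
\]

\begin{theorem}\label{th-main}
There is an absolute constant $C$ such that $m/n$ is a sum of $3$ unit fractions whenever $\omega(n)\ge u^{C\log\log u}$.
\end{theorem}

So for each $m$, with a slightly larger $C$, Schinzel's conjecture holds for every large $n$ with
\[
\omega(n)\ge(\log\log n)^{C\log\log\log\log n}.
\]
For comparison, the normal order of $\omega(n)$ is $\log\log n$ and its maximal order is $\log n/\log\log n$. We know of no earlier theorem of this kind, even for $m=4$. As to the dependence on $m$, every $n<m/3$ is an exception, so some exceptions have $(1+o(1))u/\log u$ prime factors.

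The Erd\H os--Straus conjecture reduces at once to prime denominators. For general $m$ this is less clear, since there are exceptional primes and one has to deal with the numbers composed of them. Theorem \ref{th-main} leads to the following bound.

\begin{theorem}\label{th-smooth}
There is an absolute constant $C$ such that if $n\ge2$ is an exception for $m$ and $p$ is the largest prime factor of $n$, then $\log n\le(m\log p)^C$.
\end{theorem}

Thus, for some absolute $c>0$, Schinzel's conjecture holds for all large $n$ with no prime factor above $\exp((\log n)^c)$. Also, if there are finitely many prime exceptions for $m$, then there are finitely many exceptions. It is argued heuristically in \cite{PW} that the prime exceptions end near $\exp(m^{1/2})$, and in that case all exceptions lie below $\exp(m^{O(1)})$.

With more summands we need fewer prime factors.

\begin{theorem}\label{th-j}
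There is an absolute constant $C$ such that $m/n$ is a sum of $4$ unit fractions whenever $\omega(n)\ge Cu$. For each $\epsilon>0$ there is an integer $j(\epsilon)$ such that $m/n$ is a sum of $j(\epsilon)$ unit fractions whenever $\omega(n)\ge\epsilon u$.
\end{theorem}

It is asked at the end of \cite{PW} whether one can prove, for even one $m$, that $m-1$ unit fractions suffice for all large $n$. Much more would follow from a weak hypothesis of Cram\'er type; see Lau \cite[Section 7]{Lau} for conjectures of this sort.

\begin{corollary}\label{cor-cond}
Assume that there are $\epsilon,B>0$ such that, for all large $x$, the interval $(x,x+(\log x)^B]$ contains an integer with at least $\epsilon\log\log x$ distinct prime factors. Then there is a single integer $j$ such that, for every $m$, the fraction $m/n$ is a sum of $j$ unit fractions for all large $n$.
\end{corollary}

We do not prove this hypothesis, and we make no progress on the three-term problem when $n$ is prime.

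Our proofs rely on the theorem of \cite{QRH} that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$. Any fixed number below $1$ would serve in place of $7/8$. We also make repeated use of the counting argument behind Gallagher's larger sieve \cite{Gal}. The main new step uses a modulus with many divisors whose unit group has small exponent, a device borrowed from primality testing \cite{APR} and the study of Carmichael numbers \cite{AGP}. Theorem \ref{th-j} is much easier than Theorem \ref{th-main}. It adapts an argument given for primorials in \cite{OA} and simplified by Bloom and van Doorn \cite{BvD}.

\section{Some preliminaries}

All of our three-term representations come from one identity. When $\alpha=\beta=1$ and $\gamma=n$ it is the Type II parametrization of \cite{ET,PW}.

\begin{lemma}\label{lem-id}
Let $\alpha,\beta,\gamma$ be positive divisors of $n$, and let $a,b,f$ be positive integers with
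\[
f\mid\alpha a+\beta b,\qquad mab\mid f+\gamma .
\]
Then $m/n$ is a sum of $3$ unit fractions.
\end{lemma}

\begin{proof}
Put $c=(\alpha a+\beta b)/f$ and $z=(f+\gamma)/(mab)$. Then $mabcz=\alpha a+\beta b+\gamma c$, and so
\[
\frac mn=\frac1{bcz(n/\alpha)}+\frac1{acz(n/\beta)}+\frac1{abz(n/\gamma)}.\qedhere
\]
\end{proof}

We need two facts about primes.

\begin{lemma}\label{lem-primes}
For each Dirichlet character $\chi$ modulo $k$ and each $x\ge2$,
\[
\sum_{x<p\le2x}\chi(p)=\delta_\chi\int_x^{2x}\frac{dy}{\log y}+O\big(x^{7/8}\log^2(kx)\big),
\]
where $\delta_\chi=1$ if $\chi$ is principal and $\delta_\chi=0$ otherwise. The implied constant is absolute.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{QRH} (see also \cite[Corollary 14.1]{Liu}) and the functional equation, the nontrivial zeros of every primitive Dirichlet $L$-function lie in $1/8\le\operatorname{Re}s\le7/8$. The estimate follows from the explicit formula and partial summation, as in \cite[Chapters 19, 20]{Dav}.
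\end{proof}

The second fact is due to Adleman, Pomerance and Rumely \cite[Proposition 10]{APR}.

\begin{lemma}\label{lem-apr}
There is an absolute constant $c>0$ such that for each large $x$, some positive integer $L\le x$ is divisible by $\ell-1$ for at least $\exp(c\log x/\log\log x)$ primes $\ell$.
\end{lemma}

Finally, if $|z|=1$ and $j$ is an integer with $1\le j\le R$, then $|1-z^j|\le R|1-z|$, so that
\begin{equation}\label{eq-power}
\Big|\frac{1+z}2\Big|^2=1-\frac{|1-z|^2}4\le\exp\Big(-\frac{|1-z^j|^2}{4R^2}\Big).
\end{equation}

\section{Proof of Theorem \ref{th-main}}

Here is the plan. If we take $a=b=1$ and $f=p$, a prime, in Lemma \ref{lem-id}, we need $-1$ to be a ratio of divisors of $n$ modulo $p$. The larger sieve shows that for most $p$ only a few characters are biased on these divisors. But it cannot exclude an odd character of large order that is close to $1$ on all of them. To defeat such a character we let $a,b$ be products of auxiliary primes $q_1,\dots,q_t$.

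The difficulty is that the $q_l$ must divide $f+\gamma$, so they depend on $p$, and the character might be close to $1$ on them too. We therefore take $f=dp$, where $d$ runs over many divisors of an integer $M$. The freedom in $d$ makes any few of the $q_l$ sufficiently independent of $p$. It also brings in the characters modulo $M$, but we choose $M$ so that these all have small order.

\subsection{The setup}
By increasing $u$ and $C$, we may assume that $u$ is a large integer with $m\log n\le e^u$. Terms $o(1)$ tend to $0$ as $u\to\infty$, uniformly in everything else.

By Lemma \ref{lem-apr} there is an integer $L\le u^{O(\log\log u)}$ divisible by $\ell-1$ for at least $6u^2$ primes $\ell$. At most $2u$ of these divide $m$. Let $M$ be a product of $5u^2$ of the others. Then $\psi^L$ is principal for every character $\psi$ modulo $M$, and
\begin{equation}\label{eq-M}
\log M\le5u^2\log(L+1)\le u^3/4 .
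\end{equation}
Put
\[
J=u^4,\qquad R=JL,\qquad t=R^2u^4,\qquad A=e^{2u},\qquad X=A^{40t},
\]
and let $h$ be the least integer with $2^h\ge2X$. Thus $t\le h\le120ut$, and each of $L,R,t,\log X$ is $e^{o(u)}$. We shall show that $m/n$ is a sum of 3 unit fractions if
\[
\omega(n)\ge121u^4t=121L^2u^{16},
\]
which is enough for the theorem.

Among the primes dividing $n$ but not $2mM$, choose $h$ disjoint sets of $u^3$ primes each. Since $2^{u^3}>mM$, the $i$th set has two distinct subset products $\alpha_i,\beta_i$ that are congruent modulo $mM$. After cancelling common factors we may assume they are coprime. Let
\[
\mathcal D=\big\{\delta_1\cdots\delta_h:\ \delta_i\in\{\alpha_i,\beta_i\}\big\}.
\]
This is a set of $2^h$ divisors of $n$, all in one reduced residue class modulo $mM$. Next, let $\mathcal C$ be a largest set of divisors of $M$ lying in one residue class modulo $m$. Then
\begin{equation}\label{eq-C}
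|\mathcal C|\ge2^{5u^2}/m\ge(2A)^u .
\end{equation}

Let $\mathcal P$ be the set of primes $p\in(X,2X]$ with $p\nmid n$ and
\begin{equation}\label{eq-modm}
m\mid dp+\gamma\qquad(d\in\mathcal C,\ \gamma\in\mathcal D).
\end{equation}
This condition places $p$ in a single reduced class modulo $m$. Since $m(2A)^{2t}\le A^{3t}$ and $X^{1/8}=A^{5t}$, Lemma \ref{lem-primes} gives $|\mathcal P|\ge X/(2m\log X)$, and
\begin{equation}\label{eq-P}
\#\{p\in\mathcal P:\ p\equiv v\ (\mathrm{mod}\ k)\}=(1+o(1))\frac{|\mathcal P|}{\varphi(k)}
\end{equation}
whenever $k\le(2A)^{2t}$ and $\gcd(k,vm)=1$.

Let $\mathcal Q$ be the set of primes $q\in(A,2A]$ with $q\nmid n$. These primes do not divide $mM$. At most $A^{1/2}$ primes in the interval divide $n$, so Lemma \ref{lem-primes} gives $|\mathcal Q|\ge A/(2\log A)$, and
\begin{equation}\label{eq-Q}
\Big|\sum_{q\in\mathcal Q}\chi(q)\Big|\le A^{-1/9}|\mathcal Q|
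\end{equation}
for each nonprincipal $\chi$ modulo $M$ or modulo a prime in $\mathcal P$.

In what follows $\E$ and $\Prob$ denote expectation and probability when $p\in\mathcal P$, $q_1,\dots,q_t\in\mathcal Q$, $d\in\mathcal C$, $\gamma\in\mathcal D$, and any primed copies of these, are chosen uniformly and independently. Subscripts indicate that only some of the variables are averaged.

\subsection{A weight and its second moment}
For $\mathbf q=(q_1,\dots,q_t)$ write $Q=q_1\cdots q_t$, and define
\[
W(p,\mathbf q)=\mu^2(Q)\,\varphi(Q)\,\Prob_{d,\gamma}\big(Q\text{ divides }dp+\gamma\big).
\]
This is symmetric in the $q_l$. They are distinct with probability at least $1-t^2/|\mathcal Q|$, so by \eqref{eq-P},
\begin{equation}\label{eq-first}
\E_pW=(1+o(1))\mu^2(Q),\qquad \E W=1+o(1).
\end{equation}
Let $W_s=W_s(p,q_1,\dots,q_s)$ be the average of $W$ over $q_{s+1},\dots,q_t$. The point of the next lemma is that each of $q_1,\dots,q_s$ costs only a factor $u^3$. Without the variable $d$ this factor would be about $\log n$.

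\begin{lemma}\label{lem-second}
For $0\le s\le u$ we have $\E W_s^2\le10u^{3s}$.
\end{lemma}

\begin{proof}
Let $\mathbf q'=(q_1,\dots,q_s,q'_{s+1},\dots,q'_t)$, with product $Q'$, so that $\E W_s^2=\E\,W(p,\mathbf q)W(p,\mathbf q')$. Put
\[
k=q_1\cdots q_s,\qquad g=\gcd(Q/k,Q'/k),\qquad\Delta=d\gamma'-d'\gamma .
\]
The conditions $Q\mid dp+\gamma$ and $Q'\mid d'p+\gamma'$ are compatible only if $kg\mid\Delta$, and then they put $p$ in one reduced class modulo $\operatorname{lcm}(Q,Q')$. Since $\varphi(Q)\varphi(Q')=\varphi(kg)\varphi(\operatorname{lcm}(Q,Q'))$, it follows from \eqref{eq-P} that
\begin{equation}\label{eq-expand}
\E W_s^2\le2\,\E\big(k\,1_{k\mid\Delta}\cdot\mu^2(g)\,g\,1_{g\mid\Delta}\big).
\end{equation}
Note that $k$, $g$ and $\Delta$ are independent.

Given $d,d',\gamma$, at most one $\gamma'$ makes $\Delta=0$. So the case $\Delta=0$ contributes at most $2(2A)^t2^{-h}\le2$ to \eqref{eq-expand}.

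Now fix $\Delta\ne0$. As $|\Delta|\le Mn$, it has at most $3e^u$ prime factors. A given product of $i$ distinct primes from $\mathcal Q$ divides $g$ with probability at most $(t/|\mathcal Q|)^{2i}$. Hence the expectation of $\mu^2(g)g1_{g\mid\Delta}$ is at most
\[
\prod_{\substack{q\in\mathcal Q\\ q\mid\Delta}}\Big(1+\frac{qt^2}{|\mathcal Q|^2}\Big)
\le\exp\Big(\frac{24e^ut^2\log^2A}A\Big)\le2 .
\]

It remains to bound $\E(k1_{k\mid\Delta})$. Fix $k,\gamma,\gamma'$, and let $\rho(v)$ be the proportion of $\mathcal C$ in the class $v$ modulo $k$. Since $\gamma,\gamma'$ are coprime to $k$, Cauchy's inequality gives
\[
\Prob_{d,d'}(k\text{ divides }\Delta)=\sum_v\rho(v)\rho(v\gamma'\gamma^{-1})\le\sum_v\rho(v)^2 ,
\]
and the last sum is the probability that $k$ divides $d-d'$. If $d\ne d'$, then at most $\log M/\log A$ primes of $\mathcal Q$ divide $d-d'$. By \eqref{eq-M} and \eqref{eq-C},
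\[
\E(k1_{k\mid\Delta})\le\frac{(2A)^s}{|\mathcal C|}+\Big(\frac{2A\log M}{|\mathcal Q|\log A}\Big)^s\le1+u^{3s}.
\]
Thus $\E W_s^2\le2+4(1+u^{3s})\le10u^{3s}$.
\end{proof}

\subsection{Choosing the primes}
For a character $\xi$ modulo $p\in\mathcal P$, let
\[
F(\xi)=\big|\E_\gamma\,\xi(\gamma)\big|^2=\prod_{i=1}^h\Big|\frac{1+\xi(\alpha_i)\bar\xi(\beta_i)}2\Big|^2 .
\]
Say that $\xi$ is \emph{flat} at $q$ if $|\xi(q)^L-1|\le1/J$. Let $\mathcal B=\mathcal B(p,\mathbf q)$ be the set of $\xi$ modulo $p$ that have order greater than $R$ and are flat at $q_l$ for at least $t/2$ indices $l$.

\begin{lemma}\label{lem-good}
There is a pair $(p,\mathbf q)$ with $W(p,\mathbf q)>0$ such that
\begin{enumerate}
\item[(i)] $\sum_{l\le t}|1-\psi(q_l)|^2\ge t$ for each nonprincipal $\psi$ modulo $M$;
\item[(ii)] $\alpha_i\beta_i$ is a quadratic nonresidue modulo $p$ for at least $h/4$ indices $i$;
\item[(iii)] $\sum_{\xi\bmod p}F(\xi)\le e^{2u}$;
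\item[(iv)] $\sum_{\xi\in\mathcal B}F(\xi)\le1/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the \emph{weight} of a set of pairs we mean the expectation of $W$ times its indicator function. In view of \eqref{eq-first}, it suffices to show that the pairs violating one of (i)--(iv) have weight $o(1)$.

For a nonprincipal $\psi$, the terms in (i) are independent, lie in $[0,4]$, and have mean $2+o(1)$ by \eqref{eq-Q}. By Hoeffding's inequality their sum is less than $t$ with probability at most $e^{-t/10}$. So by \eqref{eq-first} the pairs violating (i) have weight at most $2Me^{-t/10}=o(1)$.

For $i\ne j$, the number $N=\alpha_i\beta_i\alpha_j\beta_j$ is an odd squarefree divisor of $n$, greater than $1$ and coprime to $m$. So the product of $\big(\frac{4N}\cdot\big)$ with any character modulo $m$ is nonprincipal, and Lemma \ref{lem-primes} gives $\E_p\big(\frac Np\big)=o(1)$. Therefore
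\[
\E_p\Big(\frac1h\sum_{i\le h}\Big(\frac{\alpha_i\beta_i}p\Big)\Big)^2=o(1),
\]
and (ii) fails with probability $o(1)$.

By orthogonality, the sum in (iii) is $p-1$ times the probability that $\gamma\equiv\gamma'\pmod p$. A nonzero difference $\gamma-\gamma'$ has at most $\log n/\log X$ prime factors in $\mathcal P$. So the mean of this sum is at most
\[
2X\Big(2^{-h}+\frac{\log n}{|\mathcal P|\log X}\Big)\le1+4m\log n\le5e^u ,
\]
and (iii) also fails with probability $o(1)$. Conditions (ii) and (iii) involve only $p$. By Cauchy's inequality and Lemma \ref{lem-second} with $s=0$, the pairs violating either of them have weight $o(1)$.

We turn to (iv). If $\xi$ has order greater than $R=JL$, then $\xi^{jL}$ is nonprincipal for $0<|j|<J$. If $\xi$ is flat at $q$, then $|\sum_{0\le j<J}\xi(q)^{jL}|\ge J/2$. Expanding the square of this sum and using \eqref{eq-Q}, we see that such a $\xi$ is flat at a proportion at most
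\begin{equation}\label{eq-flat}
\frac4{J^2}\big(J+J^2A^{-1/9}\big)\le\frac5J
\end{equation}
of the primes in $\mathcal Q$.

If $p$ satisfies (iii), let $Y$ be the sum in (iv), and let $Z$ be the sum of $F(\xi)$ over those $\xi$ of order greater than $R$ that are flat at all of $q_1,\dots,q_u$. For other $p$ let $Y=Z=0$. Then $Z\le e^{2u}$, and $\E Z\le e^{2u}(5/J)^u$ by \eqref{eq-flat}. For each $\xi\in\mathcal B$, a proportion at least $3^{-u}$ of the $u$-element subsets of $\{1,\dots,t\}$ consist entirely of indices $l$ with $\xi$ flat at $q_l$. So the symmetry of $W$ gives $\E(WY)\le3^u\,\E(W_uZ)$. By Cauchy's inequality and Lemma \ref{lem-second},
\[
\E(WY)\le3^u\big(10u^{3u}\big)^{1/2}\,e^{2u}\Big(\frac5{u^4}\Big)^{u/2}
=\sqrt{10}\,\Big(\frac{45e^4}u\Big)^{u/2}=o(1).
\]
Hence the pairs satisfying (iii) and violating (iv) have weight $o(1)$.
\end{proof}

\subsection{Completion of the proof}
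Fix a pair as in Lemma \ref{lem-good}. As $W(p,\mathbf q)>0$, the number $Q$ is squarefree and divides $dp+\gamma$ for some $d\in\mathcal C$, $\gamma\in\mathcal D$. Put $f=dp$. With \eqref{eq-modm} we have
\[
f\mid Mp,\qquad mQ\mid f+\gamma .
\]
It now suffices to find $\alpha,\beta\in\mathcal D$ and divisors $a,b$ of $Q$ with
\begin{equation}\label{eq-goal}
\alpha a\equiv-\beta b\pmod{Mp}.
\end{equation}
Indeed, $Q$ is coprime to $Mp$, so we may cancel $\gcd(a,b)$ in \eqref{eq-goal}. Then $ab\mid Q$, and Lemma \ref{lem-id} applies.

Write each character modulo $Mp$ as $\chi=\psi\xi$, with $\psi$ modulo $M$ and $\xi$ modulo $p$, and let
\[
G(\chi)=\Big|2^{-t}\sum_{a\mid Q}\chi(a)\Big|^2=\prod_{l=1}^t\Big|\frac{1+\chi(q_l)}2\Big|^2 .
\]
Since $\psi$ is constant on $\mathcal D$, the proportion of quadruples $(\alpha,\beta,a,b)$ satisfying \eqref{eq-goal} is $S/\varphi(Mp)$, where
\[
S=\sum_{\chi=\psi\xi}\chi(-1)F(\xi)G(\chi).
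\]
The even characters contribute at least $1$. We bound the sum of $F(\xi)G(\chi)$ over odd $\chi$ by considering four cases. Let $r$ be the order of $\xi$, and recall that $h\ge t=R^2u^4$.

\emph{Case 1: $r\le R$ and $r$ is odd.} Here $\psi^r(-1)=\chi(-1)^r=-1$, so $\psi^r$ is nonprincipal. Also $\chi(q_l)^r=\psi^r(q_l)$. By (i) and \eqref{eq-power}, $G(\chi)\le e^{-u^4/4}$.

\emph{Case 2: $r\le R$ and $r$ is even.} Here $\xi^{r/2}$ is the Legendre symbol. By (ii) and \eqref{eq-power}, $F(\xi)\le e^{-u^4/4}$.

There are at most $R^2$ characters $\xi$ with $r\le R$, so these two cases together contribute at most $MR^2e^{-u^4/4}=o(1)$.

\emph{Case 3: $r>R$ and $\xi\notin\mathcal B$.} By the choice of $M$ we have $\chi(q_l)^L=\xi(q_l)^L$. So $|1-\chi(q_l)^L|>1/J$ for more than $t/2$ indices $l$, and for these $|1-\chi(q_l)|>1/R$. Thus $G(\chi)\le e^{-u^4/8}$. By (iii), this case contributes at most $Me^{2u}e^{-u^4/8}=o(1)$.

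\emph{Case 4: $\xi\in\mathcal B$.} For any $\xi$, orthogonality and (i) give
\begin{align*}
\sum_\psi G(\psi\xi)&=\frac{\varphi(M)}{4^t}\sum_{\substack{a,b\mid Q\\ a\equiv b\ (\mathrm{mod}\ M)}}\xi(a)\bar\xi(b)\\
&\le\sum_\psi G(\psi)\le1+Me^{-t/4}\le2 .
\end{align*}
By (iv), this case contributes at most $1/5$.

Altogether $S\ge4/5-o(1)>0$. So \eqref{eq-goal} has a solution, and Theorem \ref{th-main} is proved.

\section{Prime powers and smooth numbers}

To deduce Theorem \ref{th-smooth} we must also bound the exponents in the factorization of an exception. There are no exceptions for $m\le3$, so we assume that $m\ge4$.

\begin{lemma}\label{lem-power}
There is an absolute constant $B$ such that $m/\ell^v$ is a sum of $3$ unit fractions whenever $\ell$ is prime and $v\ge(m\log\ell)^B+m$.
\end{lemma}

\begin{proof}
Put $x=(m\log\ell)^B$. In lowest terms $m/\ell^v=m'/\ell^{v'}$, where $v'\ge x$ and $\ell\nmid m'$. The character $\big(\frac{4\ell}\cdot\big)$ has conductor divisible by $\ell$, so its product with any character modulo $m'$ is nonprincipal. Summing over primes $r$ and using Lemma \ref{lem-primes},
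\[
\sum_{\substack{x<r\le2x\\ r\equiv-1\ (\mathrm{mod}\ m')}}\Big(1-\Big(\frac\ell r\Big)\Big)\ge\frac x{m\log2x}-O\big(x^{7/8}\log^2(\ell mx)\big).
\]
This exceeds $1$ if $B$ is large enough. So $\ell$ is a nonresidue modulo one of these primes $r$, and then $r\mid\ell^{(r-1)/2}+1$. Now apply Lemma \ref{lem-id} to $m'/\ell^{v'}$, with $f=r$, $\alpha=\ell^{(r-1)/2}$ and $a=b=\beta=\gamma=1$.
\end{proof}

Let $n\ge3$ be an exception with largest prime factor $p$; the case $n=2$ of Theorem \ref{th-smooth} is trivial. Each prime power dividing $n$ is an exception, so Lemma \ref{lem-power} gives
\[
\log n\le\omega(n)\big((m\log p)^B+m\big)\log p .
\]
By Theorem \ref{th-main} we have $\omega(n)\ll e^{u/2}\ll(m\log n)^{1/2}$. Hence $(\log n)^{1/2}\ll(m\log p)^{B+1}$. Since $m\log p>2$, this proves Theorem \ref{th-smooth}.

\section{More summands}

We now take up Theorem \ref{th-j} and Corollary \ref{cor-cond}. Note that a sum of $j$ unit fractions is also a sum of $j+1$ of them.

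\begin{lemma}\label{lem-digits}
If $k\ge2$ and $\omega(n)\ge2k$, then at least $k^{\omega(n)/4}$ integers are sums of $k$ divisors of $n$.
\end{lemma}

\begin{proof}
Let $i=\lfloor\omega(n)/2k\rfloor\ge\omega(n)/4k$. Split the $ki$ smallest primes dividing $n$ into $i$ groups of $k$, and call a product of one prime from each group a digit. There are $k^i$ digits. From the remaining primes form pairwise coprime numbers $B_1,\dots,B_{k-1}$, each a product of $i$ distinct primes. Each $B_l$ exceeds every digit. So as $d_0,\dots,d_{k-1}$ run over the digits, the $k^{ki}$ sums
\[
d_0+d_1B_1+d_2B_1B_2+\dots+d_{k-1}B_1\cdots B_{k-1}
\]
are distinct. Every term here divides $n$.
\end{proof}

The next proposition follows the method of \cite{OA,BvD}, with a congruence studied by S\'ark\"ozy \cite{Sar}.

\begin{prop}\label{prop-j}
Fix $k\ge1$, and let $u\ge\log(m\log n)$ be large in terms of $k$. Suppose that $n_1n_2\mid n$, and that for $i=1,2$ at least $e^{10u}$ integers are sums of $k$ divisors of $n_i$. Then $m/n$ is a sum of $(k+1)^2$ unit fractions.
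\end{prop}

\begin{proof}
Let $\mathcal X_1,\mathcal X_2\subset[1,kn]$ be the two sets of sums, and let $x=e^{10u}$. By Lemma \ref{lem-primes} there are at least $x/(2m\log x)$ primes $r\in(x,2x]$ with $r\equiv-1\pmod m$. Averaged over these $r$, the probability that two independent random members of $\mathcal X_i$ are congruent modulo $r$ is at most
\[
\frac1x+\frac{2m\log(kn)}x=O_k(e^{-9u}).
\]
So for some $r$ both probabilities are at most $e^{-8u}$. By Cauchy's inequality, the images $\mathcal Y_1,\mathcal Y_2$ of our sets modulo $r$ each have at least $e^{8u}$ elements. Thus $T:=|\mathcal Y_1|^3|\mathcal Y_2|>r^3$.

Write $e_r(y)=e^{2\pi iy/r}$. The number of solutions of $y_1y_2+y+y'\equiv0\pmod r$ with $y_1,y,y'\in\mathcal Y_1$ and $y_2\in\mathcal Y_2$ is
\[
\frac1r\sum_{v\bmod r}\Big(\sum_{y_1,y_2}e_r(vy_1y_2)\Big)\Big(\sum_ye_r(vy)\Big)^2 .
\]
For $v\ne0$ the sum over $y_1,y_2$ is at most $(r|\mathcal Y_1||\mathcal Y_2|)^{1/2}$ in absolute value, by Cauchy's inequality and Parseval's identity. Using Parseval's identity again, the number of solutions is at least $T/r-(rT)^{1/2}>0$.

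So some multiple $cr$ of $r$ is a sum of $k^2+2k$ divisors $\delta_l$ of $n$. With $z=(r+1)/m$,
\[
\frac mn=\frac{1+r}{zn}=\frac1{zn}+\sum_l\frac1{cz(n/\delta_l)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-j}]
Choose $n_1n_2\mid n$ with $\omega(n_i)=\lfloor\omega(n)/2\rfloor$. For the first assertion we may increase $u$ and $C$ so that $u$ is large. If $\omega(n)\ge30u$, then each $n_i$ has at least $e^{10u}$ divisors, and we apply Proposition \ref{prop-j} with $k=1$.

For the second assertion let $k=\lceil e^{120/\epsilon}\rceil$. If $u$ is large in terms of $\epsilon$, then $\omega(n_i)\ge\epsilon u/3\ge2k$. Lemma \ref{lem-digits} provides $k^{\epsilon u/12}\ge e^{10u}$ sums, so $(k+1)^2$ unit fractions suffice. Otherwise $m\le e^u$ is bounded in terms of $\epsilon$, and we use $m$ copies of $1/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cond}]
Let $n$ be large in terms of $m$, let $x=n/m$, and let $z$ be an integer given by the hypothesis. Then
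\[
\frac mn=\frac1z+\frac1n\cdot\frac{m'}z,\qquad 1\le m'=mz-n\le m(\log x)^B .
\]
We have $u(m',z)\le(B+2)\log\log x$, so by Theorem \ref{th-j} the fraction $m'/z$ is a sum of $j(\epsilon/(B+2))$ unit fractions. This number does not depend on $m$.
\end{proof}

\section{Some closing remarks}\label{sec-final}

We said in the introduction that no identity covers a class $1\pmod q$, and the reason is short. Suppose that $m/(qt+1)=\sum_{i\le j}1/P_i(t)$, where the $P_i$ are integer-valued polynomials with positive leading coefficients. No $P_i$ can vanish on $[0,\infty)$, since the sum would be unbounded just to the right of the largest such zero. So each $P_i(0)\ge1$, and $j\ge m$. The moduli in any proof by congruences must therefore vary with $n$.

Quadratic nonresidues are also unavoidable. If $4\mid m$ and $\alpha,\beta,\gamma$ are squares coprime to $2abf$, then quadratic reciprocity shows that the two conditions in Lemma \ref{lem-id} are incompatible; compare \cite{Sch,ET,BL}. This is why we need Lemma \ref{lem-good}(ii). There $p$ may be far smaller than any power of the conductor, so the classical zero-free regions would not do.

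The factor $\log\log u$ in Theorem \ref{th-main} comes only from the size of $L$, and the divisor bound shows that Lemma \ref{lem-apr} is sharp apart from the value of $c$. Is $\omega(n)\ge Cu$ enough for 3 unit fractions, as it is for 4? One approach would be to show that the subset products of a given set of primes cover the reduced classes modulo many primes $p$. Results of this type are known when one may choose the set, as in \cite{KST}, but here it is dictated by $n$.

\end{document}
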